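# Direct Detection of Ultralight Dark Matter via the Ephemeris of a Cometary Dust Trail

Claude

*Autonomous unpublished manuscript*

**Abstract**

Fukuda, Matsumoto and Yanagida proposed to detect the drag of ultralight dark matter on solar system bodies. Their limits require a stimulated-emission boost, which is absent from the mean force. We show that the method works without a boost if planets are replaced by meteoroids. The grains of the 2007 Aurigid outburst had flown unshielded for two thousand years, yet they arrived together and about twenty minutes from the predicted time. This limits their anomalous acceleration to $1.9\times10^{-12}\,{\rm m/s^2}$. With a non-perturbative bound on the scattering length that holds for any grain shape, we obtain $\sigma_N<2\times10^{-47}\,{\rm cm^2}$ for a repulsive dark matter–nucleon coupling and $m\lesssim10^{-2}$ eV, taking 0.1 g for the mass of the bright meteoroids. This is two orders of magnitude below the SN1987A limit, in a region where laboratory and satellite experiments are shielded. The improvement persists, with a decreasing margin, up to $m=0.1$ eV. Stimulated emission survives as momentum diffusion, which strengthens the limit below $10^{-7}$ eV.

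## 1 Introduction

A scalar dark matter particle lighter than 1 eV scatters coherently off macroscopic matter, so the dark matter wind pushes on every body in the solar system. Fukuda, Matsumoto and Yanagida (FMY) [1] calculated this force beyond the Born approximation and compared it with planetary and lunar ephemerides. They constrained the nucleon cross section $\sigma_N$, provided that stimulated emission multiplies the force by a factor $B\gtrsim10^3$. Day, Liu, Luty and Zhao [2] later computed the force both classically and quantum mechanically and found no such factor. Without it, the Moon and the planets give no constraint.

The search has since moved to small targets. Torsion balances [3] and MICROSCOPE [4] now constrain the wind force for masses between $10^{-3}$ and 1 eV, reaching $\sigma_N\sim10^{-53}\,{\rm cm^2}$ at best. Related limits come from forces induced by the dark matter background [5–8], which weaken quickly with increasing mass, and from drag near the Galactic center [9], which depends on the density there.

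All enclosed detectors share a limitation. If the interaction is repulsive and strong enough, their walls reflect the dark matter [2, 10]. For larger couplings the best limit has been the SN1987A cooling bound [2, 11], $\sigma_N\lesssim2.6\times10^{-45}\,{\rm cm^2}$, supplemented at low mass by nucleosynthesis. Dedicated space missions have been discussed as a way to enter the region below it [2, 10].

In this paper we point out that nature has already performed such an experiment. The targets are the grains released by a long-period comet, which have three advantages:

- They have no enclosure.
- They weigh up to about 0.1 g. This is enough for a coherent enhancement of $10^{45}$, and little enough for the resulting force to matter.
- They spend millennia hundreds of AU from the Sun, where a small force exerts a large torque. On their return, the time of a meteor outburst measures their orbital plane to a few parts in $10^4$.

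Section 2 derives lower bounds on the cross section of a grain. Section 3 obtains the force, its effect on the Aurigid trail and the constraint on $\sigma_N$. Section 4 discusses the assumptions and what remains open.

## 2 Scattering off a meteoroid

We use the interaction of Ref. [1],

$$
{\cal L}_{\rm int}=\frac{c_N}{2}\phi^2\bar NN,\qquad \sigma_N=\frac{c_N^2}{4\pi},\tag{1}
$$

with the repulsive sign $c_N<0$. This is the sign for which detectors are shielded. It is also the sign for which $\phi=0$ remains stable inside dense stars. For a target of mass $m_T$ with ${\cal N}$ nucleons and nucleon density $n(\vec r)$, the dark matter wave obeys

$$
(-\nabla^2+U)\psi=k^2\psi,\qquad U=|c_N|\,n(\vec r)\ge0,\qquad k=mv.\tag{2}
$$

The force is governed by the transport cross section $\sigma_{\rm tr}=\int d\Omega\,(1-\cos\theta)\,d\sigma/d\Omega$. To exclude a coupling we need a lower bound on $\sigma_{\rm tr}$. It must hold beyond the Born approximation and should allow for irregular, porous grains.

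Consider first wavelengths much larger than the grain radius $b$. A repulsive potential has no threshold resonance, so

$$
\sigma_{\rm tr}=4\pi a^2\,[1+{\cal O}(k^2b^2)],
$$

where $a$ is the scattering length. For $b=0.3$ cm and $v=500$ km/s, $(kb)^2=0.06\,(m/10^{-2}\,{\rm eV})^2$. This regime therefore covers $m\lesssim10^{-2}$ eV.

Let $G$ be the positive operator with kernel $1/(4\pi|\vec r-\vec r\,'|)$, and set $u=\sqrt U$ and $K=uGu$. The zero-energy solution satisfies $\psi_0=1-GU\psi_0$, so that

$$
4\pi a=\int d^3r\,U\psi_0=\langle u,(1+K)^{-1}u\rangle .
$$

The Born value is $a_B=\langle u,u\rangle/4\pi$, and $4\pi a_B^2={\cal N}^2\sigma_N$. We also have $\langle u,Ku\rangle=4\pi a_B^2\langle r^{-1}\rangle$, where $\langle r^{-1}\rangle$ is the mean inverse distance between two nucleons of the grain. The Cauchy–Schwarz inequality

$$
\langle u,u\rangle^2\le\langle u,(1+K)^{-1}u\rangle\,\langle u,(1+K)u\rangle
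$$

then gives Schwinger's variational bound, $1/a\le1/a_B+\langle r^{-1}\rangle$.

Suppose that the mass density nowhere exceeds $\rho_{\max}$, and define $r_0$ by $m_T=4\pi\rho_{\max}r_0^3/3$. By the Riesz rearrangement inequality [12], replacing the density by its spherically symmetric decreasing rearrangement cannot decrease $\langle r^{-1}\rangle$. For a spherical distribution, $\langle r^{-1}\rangle=\int_0^\infty dr\,\mu(r)^2/r^2$, where $\mu(r)\le\min(1,r^3/r_0^3)$ is the enclosed mass fraction. The integral is at most $6/(5r_0)$. Hence

$$
\frac1a\le\frac1{a_B}+\frac{6}{5r_0}.\tag{3}
$$

This holds for any shape, porosity and coupling strength, and the lower bound it gives on $a$ increases with the coupling.

For shorter wavelengths we model the grain as a homogeneous sphere of radius $r_T$. As in Ref. [1], define $x=kr_T$ and $y^2=Ur_T^2$, so that $a_B=y^2r_T/3$. In terms of phase shifts [2],

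$$
\sigma_{\rm tr}=\frac{4\pi}{k^2}\sum_{l\ge0}(l+1)\sin^2(\delta_l-\delta_{l+1}).\tag{4}
$$

Every term is non-negative, so the first term is a lower bound. For $x\le y$, put

$$
z=\sqrt{y^2-x^2},\qquad g=z\coth z,\qquad h=\frac{z^2}{g-1}=\frac{zI_{1/2}(z)}{I_{3/2}(z)} .
$$

Matching the $s$ and $p$ waves at the surface gives $\tan(x+\delta_0)=x/g$ and $\tan(x+\delta_1)=hx/(h-x^2)$. Since $h(g-1)+x^2=y^2$, it follows that

$$
\frac{\sigma_{\rm tr}}{4\pi r_T^2}\ge\frac{y^4}{(g^2+x^2)\,[h^2x^2+(h-x^2)^2]}.\tag{5}
$$

The first factor in the denominator is $y^2+z^2/\sinh^2z\le y^2+1$. For the second factor, the Bessel recurrence and the Turán inequality $I_{1/2}I_{5/2}\le I_{3/2}^2$ give

$$
h(h-3)=z^2\,\frac{I_{1/2}I_{5/2}}{I_{3/2}^2}\le z^2 .
$$

Thus $h^2\le z^2+3h$, and $h\le h_0\equiv\frac32+\sqrt{y^2+\frac94}$. Substituting these into eq. (5), we find

$$
\frac{\sigma_{\rm tr}}{4\pi r_T^2}\ge S(x,y)\equiv\frac{y^4}{(1+y^2)\,[\,y^2+3h_0+x^2(y^2+h_0-1)\,]}\qquad(x\le y).\tag{6}
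$$

The function $S$ decreases with $x$. It increases with $y$, because $y^2/(1+y^2)$ increases while $h_0/y^2$ and $(h_0-1)/y^2$ decrease. A coupling excluded by eq. (3) or eq. (6) therefore excludes all larger ones.

## 3 Direct detection of ultralight dark matter

We first calculate the mean and fluctuating accelerations of a grain. We then limit both with the Aurigid outburst and convert the limits into a constraint on $\sigma_N$.

### 3.1 Acceleration of a meteoroid

The absence of the boost [2] does not depend on the quantum state of the halo, a question raised in Ref. [1]. For a heavy target, the equation for the non-relativistic field operator is linear. Its exact solution is

$$
\Psi=\int\frac{d^3k}{(2\pi)^3}\,b_{\vec k}\,\psi_{\vec k}(\vec r)\,e^{-ik^2t/2m},
$$

where $\psi_{\vec k}$ are the scattering solutions of eq. (2) and $b_{\vec k}$ annihilates an incoming particle.

The force on the target, $\int d^3r\,\Psi^\dagger\Psi\,\nabla U/2m$, is a one-body operator. Its mean depends only on $\langle b^\dagger_{\vec k}b_{\vec k'}\rangle$, which is diagonal for any statistically homogeneous state, however entangled. The mean force is therefore the sum of single-particle forces:

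$$
\vec A=\frac{\rho_{\rm DM}}{m_T}\int d^3v\,f(\vec v)\,v\,\vec v\,\sigma_{\rm tr}(mv),\qquad B=1.\tag{7}
$$

In a rate equation, the stimulated term is proportional to $n_{\vec k}n_{\vec k'}(\vec k-\vec k')$, with $n_{\vec k}$ the occupation number. It cancels between a collision and its reverse. Recoil spoils this cancellation at relative order $mn_{\vec k}/m_T$, which is below $10^{-5}$ for $m_T=0.1$ g and $m\ge10^{-7}$ eV.

We take $\rho_{\rm DM}=0.3\,{\rm GeV/cm^3}$ and $f\propto\exp[-(\vec v-v_\odot\hat w)^2/v_0^2]$, with $v_0=238$ km/s and $v_\odot=250$ km/s [13]. The wind direction $\hat w$ is opposite to the solar velocity $(11,250,7)$ km/s in Galactic coordinates. In ecliptic coordinates,

$$
\hat w=(-0.466,\ 0.155,\ -0.871).
$$

The escape-velocity cut changes the force by about 1%, and we omit it. For constant $\sigma_{\rm tr}$, eq. (7) becomes $\vec A=\hat w\,P\sigma_{\rm tr}/m_T$. With $s=v_\odot/v_0$,

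$$
P=\rho_{\rm DM}v_0^2\left[\Big(s+\frac1{2s}\Big)\frac{e^{-s^2}}{\sqrt\pi}+\Big(s^2+1-\frac1{4s^2}\Big){\rm erf}\,s\right]=5.8\times10^{-11}\,{\rm Pa}.\tag{8}
$$

After the angular integration, the contribution of a speed $v=tv_0$ to $P$ is proportional to

$$
t^4e^{-t^2}\left(\frac{\cosh 2st}{2st}-\frac{\sinh 2st}{(2st)^2}\right)dt ,
$$

which is positive. Speeds below 500 km/s supply 59% of $P$.

For the Moon, even $\sigma_{\rm tr}=4\pi r_T^2$ gives only $3\times10^{-20}\,{\rm m/s^2}$, while the sensitivity estimated in Ref. [1] is $2\times10^{-17}\,{\rm m/s^2}$. For a 0.1 g grain of density $1\,{\rm g/cm^3}$, the same formula gives $6\times10^{-11}\,{\rm m/s^2}$.

Stimulated emission does survive in fluctuations, as is known from work on decoherence [14, 15] and on stochastic timing and ranging signals [16]. At long wavelength the grain acts as a contact potential. Its acceleration due to the incident number density $n_{\rm DM}$ is then $-(2\pi a/mm_T)\nabla n_{\rm DM}$. For a halo field with random phases,

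$$
\langle\delta n_{\rm DM}(\vec r,t)\,\delta n_{\rm DM}(0,0)\rangle=\frac{\rho_{\rm DM}^2}{m^2}\int d^3v\,d^3v'\,f(\vec v)f(\vec v\,')\,e^{im\vec\Delta\cdot(\vec r-\vec Vt)},
$$

where $\vec\Delta=\vec v-\vec v\,'$ and $\vec V=(\vec v+\vec v\,')/2$. The covariance of the grain velocity therefore grows as $D_{ij}t$, with

$$
D_{ij}=\frac{(2\pi)^3a^2\rho_{\rm DM}^2}{m^3m_T^2}\int d^3v\,d^3v'\,f(\vec v)f(\vec v\,')\,\Delta_i\Delta_j\,\delta(\vec\Delta\cdot\vec V).
$$

The vectors $\vec\Delta$ and $\vec V$ are independent Gaussians with variances $v_0^2$ and $v_0^2/4$ per component. Averaging the delta function over $\vec V$ gives $\sqrt{2/\pi}\,e^{-2s^2(\hat\Delta\cdot\hat w)^2}/(v_0|\vec\Delta|)$. Using $\langle|\vec\Delta|\rangle=\sqrt{8/\pi}\,v_0$, we obtain

$$
D_{ij}=\frac{8\pi\rho_{\rm DM}^2\,\sigma_{\rm tr}}{m^3m_T^2}\,J_{ij},\qquad J_{ij}=\int\frac{d\Omega}{4\pi}\,\hat\Delta_i\hat\Delta_j\,e^{-2s^2(\hat\Delta\cdot\hat w)^2}.\tag{9}
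$$

The eigenvalues of $J$ are 0.105 along the wind and 0.235 across it.

### 3.2 Limits from the ephemeris of the Aurigid trail

Comet C/1911 N1 (Kiess) made its previous perihelion passage in 83 BC, to within about a century. Dust released then produced Aurigid outbursts in 1935, 1986 and 1994 [17]. Jenniskens and Vaubaillon predicted a further encounter with this one-revolution trail on 2007 September 1, and it took place. The relevant data are as follows.

| Quantity | Value |
|---|---|
| Perihelion distance $q$ [18] | 0.684 AU |
| Inclination $i$, node $\Omega$, argument of perihelion $\omega$ [18] | $148.42^\circ,\ 158.67^\circ,\ 110.37^\circ$ |
| Predicted peak [17] | 11:36 UT $\pm$ 20 min |
| Predicted full width at half maximum [19] | 25 min |
| Observed peak [20] | 11:15 UT $\pm$ 5 min |
| Observed duration [20] | 10:30–12:00 UT |
| Magnitudes of most meteors [20] | $-2$ to $+3$ |

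The orbital period of the observed grains equals their time of flight. We take $T=2000$ yr, at the short end of the allowed range. The semimajor axis is then $l_*=159$ AU, the eccentricity is $e=0.9957$, and the specific angular momentum is

$$
L=\sqrt{GM_\odot q(1+e)}=5.2\times10^{15}\,{\rm m^2/s}.
$$

The orbit normal is

$$
\hat n=(\sin i\sin\Omega,\,-\sin i\cos\Omega,\,\cos i)=(0.191,\,0.488,\,-0.852),
$$

so $\hat w\cdot\hat n=0.73$. The wind is well placed to turn the orbital plane.

Let $X$ and $Y$ be coordinates in that plane, with $X$ pointing to perihelion. Gauss's equation for the node is [21]

$$
\frac{d\Omega}{dt}=\frac{X\sin\omega+Y\cos\omega}{L\sin i}\,\vec A\cdot\hat n.\tag{10}
$$

The time averages over a Kepler orbit are

$$
\langle X\rangle=-\tfrac32l_*e,\qquad \langle X^2\rangle=\tfrac12l_*^2(1+4e^2),\qquad \langle Y\rangle=\langle XY\rangle=0 .
$$

Release and arrival both occur near the Sun, where the lever arm is negligible, so we may integrate over one full period.

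The Earth crosses the orbital plane at a time shifted by $\Delta t=\Delta\Omega/\dot\lambda_\oplus$, where $\dot\lambda_\oplus=1.96\times10^{-7}\,{\rm s^{-1}}$ is its angular velocity on that date. The mean force gives

$$
\Delta t=-\frac{3\,l_*e\,T\sin\omega}{2L\dot\lambda_\oplus\sin i}\,(\hat w\cdot\hat n)\,A=-48\ {\rm min}\times\frac{A}{10^{-12}\,{\rm m/s^2}}.\tag{11}
$$

We compare grains arriving on the same date with and without dark matter. The planetary perturbations are then common to the two cases, and eq. (11) adds to the published prediction at first order. The accelerations of the Sun and the comet nucleus are negligible, because $\sigma_{\rm tr}/m_T$ falls inversely with radius for large bodies.

The observed peak was 21 minutes early. To this we add twice the stated uncertainty of the prediction. We add a further full predicted width, in case a displaced trail presented its edge to the Earth. The sum is 86 minutes, and we adopt

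$$
|\Delta t|<90\ {\rm min}.\tag{12}
$$

This is also the entire observed duration of the outburst. Equations (8), (11) and (12) give

$$
A<1.9\times10^{-12}\,{\rm m/s^2},\qquad \frac{\sigma_{\rm tr}}{m_T}<0.33\ {\rm cm^2/g}.\tag{13}
$$

The prediction drew on the earlier outbursts [19], so one may worry that it absorbed part of a common shift. The following test does not use the predicted time at all.

The wind sorts grains by mass, whereas meteors spanning five magnitudes arrived within the same 90 minutes. Five magnitudes correspond to a factor of at least 100 in mass, or 4.6 in radius. For spheres of a common density, $a=r_T(1-\tanh y/y)$. At fixed coupling we thus have

$$
A\propto H(y)=\frac1y\Big(1-\frac{\tanh y}{y}\Big)^2,\qquad y\propto r_T .
$$

The function $H$ has a single maximum, $H(2.9)=0.149$. Take the heaviest grains to have mass 0.1 g and density $1\,{\rm g/cm^3}$. There are two cases.

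- If they have $y\le2.9$, the lightest grains are accelerated by less than 15% as much. The arrival times then differ by at least 85% of eq. (11).
- If they have $y>2.9$, their acceleration exceeds eq. (13) by a factor of more than 13. Over any factor 4.6 in $y$, $H$ varies by more than a quarter of its largest value in that range. The least favourable range has $H(1.5)\simeq H(6.9)\simeq0.105$. The outburst would then have lasted more than four hours.

The short duration alone therefore reproduces eq. (13) to within 20%.

Diffusion broadens the trail instead of shifting it. For $m\ge10^{-10}$ eV, the coherence length of the field is at most a few thousand kilometres. This is far below the width of the trail, so different grains receive independent kicks. Equation (10) gives

$$
\langle\Delta t^2\rangle\ge\frac{D_{nn}\,T\,l_*^2\,(1+4e^2)\sin^2\omega}{2L^2\dot\lambda_\oplus^2\sin^2i},\tag{14}
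$$

where $D_{nn}=\hat n_iD_{ij}\hat n_j$ and $J_{nn}=0.166$. Requiring the r.m.s. spread to be below 90 minutes yields

$$
D_{nn}<1.1\times10^{-13}\,{\rm m^2/s^3}.\tag{15}
$$

The r.m.s. width of a peak confined to 90 minutes is at most about 26 minutes. Equation (15) thus leaves a factor of ten in the variance for the selection of grains by the Earth's path.

### 3.3 Constraint on $\sigma_N$

It remains to assign a mass to the grains. The empirical relation of Jacchia, Verniani and Briggs [22] for the peak photographic magnitude is

$$
M_p=55.34-8.75\log_{10}\frac{v_\infty}{\rm cm/s}-2.25\log_{10}\frac{m_T}{\rm g}-1.5\log_{10}\cos Z ,
$$

where $Z$ is the zenith angle of the radiant. For the Aurigid entry speed of 67 km/s, $M_p=-2$ gives $m_T\simeq0.1$ g. Meteors are brighter photographically than visually, which would raise this estimate, while a higher luminous efficiency would lower it. We use 0.1 g and display the dependence on this choice.

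Let $4\pi a_{\max}^2=m_T\times0.33\,{\rm cm^2/g}$. Equation (3) gives

$$
\sigma_N<\frac{4\pi a_{\max}^2}{{\cal N}^2}\left(1-\frac{6a_{\max}}{5r_0}\right)^{-2}.\tag{16}
$$

We take $\rho_{\max}=3.5\,{\rm g/cm^3}$, the density of compact silicate. For 0.1 g, we have ${\cal N}=6.0\times10^{22}$, $a_{\max}=0.051$ cm and $r_0=0.19$ cm. Our main result is

$$
\boxed{\ \sigma_N<2.0\times10^{-47}\ {\rm cm^2},\qquad |c_N|^{-1}>1.2\times10^9\ {\rm GeV}\qquad(10^{-7}\,{\rm eV}\lesssim m\lesssim10^{-2}\,{\rm eV})\ }\tag{17}
$$

for grains of any shape and porosity. With the relation $|c_N|=0.3\,m_N/\Lambda^2$ of Ref. [1], this reads $\Lambda\gtrsim19$ TeV. The mass-sorting test by itself gives $\sigma_N<1.8\times10^{-47}\,{\rm cm^2}$ for spheres of density $1\,{\rm g/cm^3}$.

Saturation does not reopen a window at strong coupling. In that limit eq. (3) gives $\sigma_{\rm tr}/m_T\ge3.1\,{\rm cm^2/g}$, almost ten times the allowed value. For other grain masses, eq. (16) gives:

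| $m_T$ [g] | 0.03 | 0.1 | 0.3 | 1 |
|---|---|---|---|---|
| Limit on $\sigma_N$ [cm²] | $5.6\times10^{-47}$ | $2.0\times10^{-47}$ | $8.1\times10^{-48}$ | $3.3\times10^{-48}$ |

For heavier dark matter we use eq. (6), with a 0.1 g sphere of density $1\,{\rm g/cm^3}$. Its radius is $r_T=0.288$ cm, and $\sigma_N=3.2\times10^{-47}y^4\,{\rm cm^2}$. We keep only speeds below 500 km/s, for which $x\le x_c=24.3\,m/{\rm eV}$. A coupling is excluded if $y\ge x_c$ and

$$
0.59\times4\pi r_T^2\,S(x_c,y)>0.033\,{\rm cm^2},
$$

which holds for $S\ge0.054$. The results are:

| $m$ [eV] | $x_c$ | $y$ | $S(x_c,y)$ | Limit on $\sigma_N$ [cm²] |
|---|---|---|---|---|
| 0.03 | 0.73 | 1.14 | 0.055 | $5.4\times10^{-47}$ |
| 0.05 | 1.22 | 1.26 | 0.054 | $8.0\times10^{-47}$ |
| 0.10 | 2.43 | 2.44 | 0.069 | $1.2\times10^{-45}$ |

These limits are conservative, since they retain one term of eq. (4) and only part of the flux.

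For lighter dark matter, diffusion takes over. The faint meteors, of mass about $10^{-3}$ g, are in the Born regime at the relevant couplings. For them $\sigma_{\rm tr}/m_T^2=\sigma_N/m_N^2$, and eqs. (9) and (15) give

$$
\sigma_N<1.2\times10^{-50}\,{\rm cm^2}\left(\frac{m}{10^{-8}\,{\rm eV}}\right)^3\qquad(10^{-10}\,{\rm eV}\le m\le10^{-7}\,{\rm eV}).\tag{18}
$$

This limit does not depend on the mass calibration. It is the form that the enhancement anticipated by FMY actually takes.

We now compare with the existing limits on a repulsive coupling.

| Probe | Upper limit on $\sigma_N$ [cm²] |
|---|---|
| Planets and Moon [1], with $B=1$ | none |
| SN1987A [2, 11] | $2.6\times10^{-45}$ |
| Nucleosynthesis, gluon coupling [2] | $1.2\times10^{-44}\,(m/10^{-3}\,{\rm eV})^4$ |
| Nucleosynthesis, down-quark coupling [2] | $1.2\times10^{-48}\,(m/10^{-3}\,{\rm eV})^4$ |
| Torsion balances, MICROSCOPE [3, 4] | shielded at the couplings of eq. (17) |
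| **Aurigid trail, $m\lesssim10^{-2}$ eV** | $\mathbf{2.0\times10^{-47}}$ |

Equation (17) improves on the quoted supernova limit by a factor of 130. It is stronger than the nucleosynthesis limit for $m>2\times10^{-4}$ eV with a gluon coupling, and for $m>2\times10^{-3}$ eV with a down-quark coupling. At lower masses, including the range of eq. (18), nucleosynthesis is stronger in the standard cosmology. The merit of our limits there is that they involve only the present local density.

A recent supernova analysis [23] reaches $\sigma_\chi\simeq4\times10^{-48}\,{\rm cm^2}$ for a Dirac fermion of mass $m_\chi\simeq1$ MeV. That number does not carry over to a scalar. For a coupling $G_\chi\bar\chi\chi\bar NN$, we have $\sigma_\chi=G_\chi^2m_\chi^2/\pi$. Emission of a pair with invariant mass $W$ carries a factor $2W^2G_\chi^2$, compared with $c_N^2/2$ for the real scalar. Equal emission rates thus correspond to $\sigma_N=\sigma_\chi W^2/m_\chi^2$, which exceeds $3\times10^{-45}\,{\rm cm^2}$ for $W\gtrsim30$ MeV.

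Finally, we check that enclosed detectors cannot reach the region we exclude. At the boundary of eq. (17), the decay length $(|c_N|n)^{-1/2}$ in aluminium is 2 mm. Five centimetres of material, the estimate for MICROSCOPE in Ref. [2], suppress the amplitude by about $e^{-25}$. At the three heavier masses tabulated above, aluminium is also classically forbidden for all speeds below 800 km/s.

This is consistent with the laboratory analyses. Reference [4] is formulated for an attractive potential. Reference [3] marks a repulsive interaction as subject to shielding above $2\times10^{-47}(m/10^{-2}\,{\rm eV})^4\,{\rm cm^2}$. Evaluating the same criterion, $|c_N|n>k^2$ in iron, with eq. (1), we find the lower threshold $2\times10^{-52}(m/10^{-2}\,{\rm eV})^4\,{\rm cm^2}$. The region excluded by eq. (17) lies above either line.

## 4 Summary and Discussion

We have obtained an ephemeris constraint on ultralight dark matter that needs no boost factor. The wind would have turned the orbits of the Aurigid meteoroids by an amount that depends on their mass. Both the time and the short duration of the 2007 outburst limit this rotation. For a repulsive coupling, the result excludes previously allowed cross sections over two orders of magnitude. The new region extends from $m\simeq2\times10^{-4}$ eV (or $2\times10^{-3}$ eV, depending on the underlying operator) to 0.1 eV, and narrows at both ends.

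The same argument applies to a coupling $c_e\phi^2\bar ee/2$. With about one electron per two nucleons, it gives $|c_e|^{-1}>6\times10^8$ GeV, compared with $1.4\times10^8$ GeV from SN1987A [2].

Several qualifications apply. Equation (12) is a generous tolerance and not a confidence interval. We have used the published trail prediction and have performed no orbit integration of our own. The largest uncertainty is the meteoroid mass, but even 0.03 g leaves an improvement of more than 40 over the quoted supernova limit. The dark matter density enters as an average along the 0.5 pc that the Sun travelled during the flight.

Ordinary forces on the bright grains are too small to cancel the signal. Radial radiation pressure exerts no torque. The ram pressure of interstellar gas, about $3\times10^{-13}$ Pa, gives an acceleration of $10^{-13}\,{\rm m/s^2}$. A grain charged to 5 V and moving at 26 km/s through a 0.5 nT field feels $2\times10^{-13}\,{\rm m/s^2}$. Both are an order of magnitude below eq. (13). The observed 21-minute offset has the sign of eq. (11), but it matches the uncertainty of the prediction and is not evidence for dark matter.

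We do not improve on the laboratory limits for an attractive coupling. For a repulsive one, a band remains open between eq. (17) and the couplings at which detector walls become transparent. In the Born regime our limit scales as $|\Delta t|\,T^{-5/3}/m_T$. A fit of arrival time against meteoroid mass, especially for fireballs from comets of longer period, could therefore narrow this band.
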